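\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}
\title{Homotopy Lifting Beyond Semiprojectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Homotopy Lifting Theorem from semiprojective C*-algebras to a class which also contains every
Kirchberg algebra, and every separable unital nuclear $\cO_\infty$-stable C*-algebra with the ideal property.
We also determine exactly which separable commutative C*-algebras satisfy the theorem: $C(X)$ does if and only if
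every component of $X$ with more than one point is open and is a one-dimensional ANR.
\end{abstract}

\maketitle

\section{Introduction}

Whether a homomorphism into a quotient C*-algebra can be lifted is usually a delicate question, and one would like
the answer at least to depend only on its homotopy class. The basic result of this kind, a noncommutative form of
Borsuk's Homotopy Extension Theorem, is due to Blackadar.

\begin{Thm} {\sc [Homotopy Lifting Theorem]} \cite[5.1]{Bla16}\label{HLT}
Suppose $A$ is semiprojective, $\pi:B\to B/I$ is a quotient map of C*-algebras, $\phi_t:A\to B/I$ $(0\le t\le 1)$ is a
point-norm continuous path of *-homomorphisms, and $\bar\phi_0:A\to B$ is a *-homomorphism with
$\pi\circ\bar\phi_0=\phi_0$. Then $\bar\phi_0$ is the initial point of a point-norm continuous path of *-homomorphisms
$\bar\phi_t:A\to B$ with $\pi\circ\bar\phi_t=\phi_t$ for all $t$.
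\end{Thm}

We say that a separable C*-algebra $A$ has the {\em homotopy lifting property} (HLP) if this conclusion holds for all
$B$, $I$, $(\phi_t)$ and $\bar\phi_0$.

Oyetunbi and Tikuisis \cite[3.4]{OT} proved the HLP for {\em $\ell$-open} C*-algebras, those for which the liftable
homomorphisms into any quotient form a point-norm open set. Semiprojective algebras are $\ell$-open, and the converse is
conjectured in \cite{Bla16}. It is also observed in \cite[3.6]{OT}, using a result of J.~Phillips and Raeburn, that
unital AF algebras have the HLP. For more general algebras there are theorems of Carri\'on and Schafhauser \cite{CS}
and of Shulman \cite{Shu}, in which the lifts are asymptotic homomorphisms. Here we are concerned with exact lifts.

The proofs in \cite{Bla16} and \cite{OT} cut the path into short pieces and lift each piece by openness. This
method is confined to algebras for which nearby homomorphisms are homotopic, and so it fails, for instance, for every
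UCT Kirchberg algebra whose K-theory is not finitely generated (\ref{KirchOpen}). We instead approximate the whole
path by paths of inner perturbations, and lift these so that they converge. The main results are as follows.
\begin{enumerate}
\item[(i)] If homotopic homomorphisms from $A$ are always approximately unitarily equivalent, then $A$ has the HLP
(\ref{RigidLift}). This applies to {\em every Kirchberg algebra}, with no assumption on K-theory and no UCT. More
generally it applies to every separable nuclear $\cO_\infty$-stable C*-algebra with the ideal property and an
approximate unit of projections (\ref{OinfRigid}).
\item[(ii)] The HLP holds for every C*-algebra built from these and from $\ell$-open algebras by a sequence of
amalgamations over finite-dimensional algebras (\ref{Main}). This theorem contains \ref{HLT} and both results
of \cite{OT} just quoted.
\item[(iii)] Among commutative algebras, (ii) cannot be improved: $C(X)$ has the HLP if and only if every component of
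$X$ with more than one point is open and is a one-dimensional ANR (\ref{Comm}). In particular, the converse of
\ref{HLT} is true for $C(X)$ when $X$ is connected. In \cite{OT}, semiprojectivity of $C(X)$ was obtained from the
stronger hypothesis that it is $\ell$-open.
\end{enumerate}

The closest precedent for (i) is the work of Enders \cite[\S3]{End}, who lifts asymptotic unitary equivalences when
the quotient is a Kirchberg algebra. The convergence scheme in \ref{RigidLift} is his. His lifting lemma needs a bound
on the length of a path of unitaries, which is the reason for the restriction on the quotient. We remove this bound
(\ref{Unitary}). Along the way we characterize the HLP by a partial lifting condition (\ref{Partial}). We do not
settle whether $\ell$-open algebras are semiprojective, but we show that this conjecture and another problem of
Blackadar cannot both have positive answers (\ref{Dichotomy}).

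\section{Partial Liftings of Homotopies}

Throughout, homomorphisms are *-homomorphisms, not necessarily unital, and ideals are closed and two-sided. Paths are
indexed by $[0,1]$ and are continuous, in the point-norm topology in the case of homomorphisms. We write $\tilde B$ for
$B$ with a new unit adjoined. We use freely that a path of unitaries beginning at $1$ in a quotient of a unital
C*-algebra lifts to a path of unitaries beginning at $1$.

To verify the HLP we may assume that $B$ is separable and unital. Indeed, $B$ can be replaced by a separable subalgebra
which contains $\bar\phi_0(A)$ and whose image contains every $\phi_t(A)$; and a lift of $\phi_t$ to $\tilde B$
automatically takes values in $B$.

So let $B$ be separable and unital, with quotient map $\pi:B\to B/I$. Put
$$Z=\{(g,b)\in C([0,1],B/I)\oplus B: g(0)=\pi(b)\},$$
$$E=\{(b_n)\in\ell^\infty(B):\pi(b_n)\text{ is independent of }n\},\qquad J=c_0(I)\subseteq E .$$
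For $b\in B$, let $b'\in Z$ be the pair consisting of the constant function $\pi(b)$ and $b$, and let $\iota(b)\in E/J$
be the class of the constant sequence $b$. Let $\hat\pi:E/J\to B/I$ send the class of $(b_n)$ to the common value
$\pi(b_n)$.

The next proposition substitutes a quasicentral approximate unit for the homotopy parameter. This is the device
behind Shulman's asymptotic lifting theorem \cite{Shu}, and we claim no novelty for it.

\begin{Prop}\label{Cyl}
There is a unital homomorphism $\Psi:Z\to E/J$ with $\Psi(b')=\iota(b)$ for all $b\in B$ and
$\hat\pi(\Psi(g,b))=g(1)$ for all $(g,b)\in Z$.
\end{Prop}

\begin{proof}
Let $(e_n)$ be an approximate unit of positive contractions for $I$ which is quasicentral in $B$ \cite{Arv}, and let
$h\in E/J$ be the class of $(1-e_n)$. Then $0\le h\le1$, $h$ commutes with $\iota(B)$, $h\iota(I)=0$, and
$\hat\pi(h)=1$. Hence $f\otimes b\mapsto f(h)\iota(b)$ defines a unital homomorphism $C([0,1],B)\to E/J$. It vanishes
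on $C_0((0,1],I)$, and its composition with $\hat\pi$ is $G\mapsto\pi(G(1))$. The map $G\mapsto(\pi\circ G,G(0))$ takes
$C([0,1],B)$ onto $Z$ with kernel $C_0((0,1],I)$, so our homomorphism descends to $Z$.
\end{proof}

A first consequence identifies the part of semiprojectivity which is needed for homotopy lifting.

\begin{Thm} {\sc [Partial Lifting Criterion]}\label{Partial}
A separable C*-algebra $A$ has the HLP if and only if the following holds. Whenever $(L_n)$ is an increasing sequence of
ideals in a C*-algebra $D$, $L=[\cup L_n]^-$, $(\phi_t)$ is a path of homomorphisms from $A$ to $D/L$, and
$\bar\phi_0:A\to D$ lifts $\phi_0$, then for some $n$ the path lifts to a path of homomorphisms from $A$ to $D/L_n$
beginning at the image of $\bar\phi_0$.
\end{Thm}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $B$, $I$, $(\phi_t)$, $\bar\phi_0$ be as in \ref{HLT},
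with $B$ separable and unital. The formula
$$\Phi_t(a)=\Psi\big(s\mapsto\phi_{st}(a),\ \bar\phi_0(a)\big)$$
defines a path of homomorphisms from $A$ to $E/J$ with $\hat\pi\circ\Phi_t=\phi_t$. Its initial point
$\iota\circ\bar\phi_0$ lifts to $E$ by constant sequences. Let $J_n$ consist of the sequences in $J$ supported in
$\{1,\dots,n\}$. For some $n$ the path lifts to $E/J_n$, with the prescribed initial point. Composing with the
$(n+1)$st coordinate map $E/J_n\to B$ gives the required $(\bar\phi_t)$.
\end{proof}

A semiprojective algebra satisfies this condition, as one sees by applying the definition to the ideals
$C_0((0,1],L_n)$ of $C([0,1],D)$. So \ref{Partial} includes \ref{HLT}.

\section{Lifting Almost Commuting Unitaries}

Suppose a path of unitaries in $B/I$ begins at $1$ and almost commutes with the images of finitely many elements of $B$.
Can it be lifted so as to almost commute with the elements themselves? Enders \cite[3.1]{End} showed that it can if the
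path is rectifiable, with a tolerance depending on its length. In fact no hypothesis on the path is needed, and
nothing is lost in the estimate.

\begin{Thm}\label{Unitary}
Let $B$ be a separable unital C*-algebra, $\pi:B\to B/I$ a quotient map, $\cF\subseteq B$ finite, and $\epsilon>0$. Let
$(w_t)$ be a path of unitaries in $B/I$ with $w_0=1$ and $\|[w_t,\pi(b)]\|<\epsilon$ for all $t$ and all $b\in\cF$. Then
$(w_t)$ lifts to a path of unitaries $(\bar w_t)$ in $B$ with $\bar w_0=1$ and $\|[\bar w_t,b]\|<\epsilon$ for all $t$
and all $b\in\cF$.
\end{Thm}

\begin{proof}
By compactness the given commutators have norm at most some $\epsilon'<\epsilon$. The elements
$W_t=(s\mapsto w_{st},\,1)$ form a path of unitaries in $Z$ with $W_0=1$, and $\|[W_t,b']\|\le\epsilon'$ for $b\in\cF$.
Lift $(\Psi(W_t))$ to a path of unitaries $t\mapsto(v_{n,t})_n$ in $E$ beginning at $1$. Since
$\hat\pi(\Psi(W_t))=w_t$, each coordinate $t\mapsto v_{n,t}$ is a path of unitaries which begins at $1$ and lifts
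$(w_t)$. For fixed $t$ and $b\in\cF$,
$$\limsup_n\|[v_{n,t},b]\|\le\|[\Psi(W_t),\iota(b)]\|\le\|[W_t,b']\|\le\epsilon' .$$
The coordinate paths are equicontinuous, because together they form a continuous path in $\ell^\infty(B)$. Hence
$\limsup_n\sup_t\|[v_{n,t},b]\|\le\epsilon'$, and we may take $\bar w_t=v_{n,t}$ for large $n$.
\end{proof}

For finite-dimensional algebras there is an exact statement, which is standard.

\begin{Lem}\label{FinDim}
Let $F$ be a finite-dimensional C*-algebra, and $(\theta_t)$, $(\theta'_t)$ paths of homomorphisms from $F$ to $B$ which
agree modulo an ideal $I$, with $\theta_0=\theta'_0$. Then there is a path of unitaries $u_t\in 1+I\subseteq\tilde B$
with $u_0=1$ and $\theta'_t=\Ad u_t\circ\theta_t$.
\end{Lem}

\begin{proof}
Extend the maps unitally to $\tilde F$. Choose $0=t_0<\dots<t_m=1$ so that on each subinterval each of the two paths
varies by less than $\frac12$ in norm. For $t\le t_1$ put $z_t=\int\theta'_t(g)\theta_t(g)^*\,dg$, using Haar measure
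on the unitary group of $\tilde F$. Then $z_0=1$, $z_t\in1+I$, $\|z_t-1\|<1$, and $z_t$ intertwines $\theta_t$ and
$\theta'_t$. So $u_t=z_t|z_t|^{-1}$ works on $[0,t_1]$. Replace $\theta_t$ by $\Ad u_{t_1}\circ\theta_t$, which does not
affect the estimates, and continue with the next subinterval.
\end{proof}

\section{Homotopy Rigid C*-Algebras}

Taking $I=B$ and $(\theta_t)$ constant in \ref{FinDim} shows that homotopic homomorphisms from a finite-dimensional
algebra are unitarily equivalent. The approximate version of this property is much more common.

\begin{Def}
A separable C*-algebra $A$ is {\em homotopy rigid} if, for every C*-algebra $B$, any two homotopic homomorphisms from $A$
to $B$ are approximately unitarily equivalent by unitaries in $\tilde B$.
\end{Def}

If $A$ is the closure of an increasing union of homotopy rigid subalgebras, then it is homotopy rigid. Thus AF algebras
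are examples.

\begin{Thm}\label{RigidLift}
Every homotopy rigid C*-algebra has the HLP.
\end{Thm}

\begin{proof}
Let $A$ be homotopy rigid, and let $B$, $I$, $(\phi_t)$, $\bar\phi_0$ be as in \ref{HLT}, with $B$ separable and unital.
Let $(\cF_n)$ be an increasing sequence of finite subsets of $A$ with dense union.

The path $(\phi_t)$ and the constant path $\phi_0$ are homomorphisms from $A$ to $C([0,1],B/I)$, and they are homotopic
through the paths $t\mapsto\phi_{st}$. So for each $n$ there is a path of unitaries $(v_t)$ in $B/I$ with
$\|v_t\phi_0(a)v_t^*-\phi_t(a)\|<2^{-n-1}$ for all $t$ and all $a\in\cF_n$. Put $u^{(n)}_t=v_tv_0^*$. Using the estimate
at $0$ and at $t$, we get
$$u_0^{(n)}=1,\qquad \|\Ad u^{(n)}_t(\phi_0(a))-\phi_t(a)\|<2^{-n}\quad(a\in\cF_n).$$
The path $w^{(n)}_t=(u^{(n)}_t)^*u^{(n+1)}_t$ begins at $1$, and for $a\in\cF_n$
$$\|[w^{(n)}_t,\phi_0(a)]\|=\|\Ad u^{(n+1)}_t(\phi_0(a))-\Ad u^{(n)}_t(\phi_0(a))\|<2^{1-n}.$$
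By \ref{Unitary} it lifts to a path of unitaries $(\bar w^{(n)}_t)$ beginning at $1$ with
$\|[\bar w^{(n)}_t,\bar\phi_0(a)]\|<2^{1-n}$ for $a\in\cF_n$.

Lift $(u^{(1)}_t)$ to any path of unitaries $(\bar u^{(1)}_t)$ beginning at $1$, and put
$\bar u^{(n+1)}_t=\bar u^{(n)}_t\bar w^{(n)}_t$. Then $\bar u^{(n)}_t$ lifts $u^{(n)}_t$, and for $a\in\cF_n$
$$\|\Ad\bar u^{(n+1)}_t(\bar\phi_0(a))-\Ad\bar u^{(n)}_t(\bar\phi_0(a))\|
=\|[\bar w^{(n)}_t,\bar\phi_0(a)]\|<2^{1-n}.$$
Therefore $\Ad\bar u^{(n)}_t(\bar\phi_0(a))$ converges uniformly in $t$ for $a\in\cup\cF_n$, and hence for all $a\in A$.
The limits $\bar\phi_t$ form a path of homomorphisms beginning at $\bar\phi_0$, and
$\pi\circ\bar\phi_t=\lim_n\Ad u_t^{(n)}\circ\phi_0=\phi_t$.
\end{proof}

The purely infinite examples come from Gabe's form of the Kirchberg--Phillips uniqueness theorem. What matters for us is
that it requires no regularity of the codomain. An {\em action} of a space $X$ on a C*-algebra $C$ is an
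order-preserving map $U\mapsto C(U)$ from open sets to ideals. Let $X=\Prim D$ act on $D$ in the usual way. A
homomorphism $\psi:D\to C$ is then {\em $X$-full} if $\psi(a)$ generates the ideal $C(U)$ whenever $a$ generates the
ideal $D(U)$.

\begin{Thm} \cite[Theorem F]{Gab}\label{Gabe}
Let $D$ be separable, unital, nuclear and $\cO_\infty$-stable, and let $C$ be a unital C*-algebra with an action of
$X=\Prim D$. Two unital $X$-full homomorphisms from $D$ to $C$ with the same class in $KK_{\mathrm{nuc}}(X;D,C)$ are
asymptotically, and hence approximately, unitarily equivalent.
\end{Thm}

In \cite{Gab} the homomorphisms are assumed to be nuclear and strongly $\cO_\infty$-stable. As explained in the
introduction of that paper, this is automatic for such a $D$.

A C*-algebra has the {\em ideal property} if each of its ideals is generated by projections.

\begin{Thm}\label{OinfRigid}
Let $A$ be a separable nuclear $\cO_\infty$-stable C*-algebra with the ideal property and an approximate unit of
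projections. Then $A$ is homotopy rigid, and so has the HLP.
\end{Thm}

\begin{proof}
Let $(\phi_t)$ be a path of homomorphisms from $A$ to $B$. It suffices to show that, for every projection $p\in A$, the
restrictions of $\phi_0$ and $\phi_1$ to $D=pAp$ are approximately unitarily equivalent. By \ref{FinDim} we may
conjugate by a path of unitaries and assume that $q=\phi_t(p)$ is constant. We may also assume $q\ne0$. Then $\phi_t$
restricts to a unital homomorphism $\psi_t:D\to C=qBq$. The algebra $D$ is separable, nuclear and $\cO_\infty$-stable
\cite[3.1]{TW}.

Homotopic projections generate the same ideal. So if $L$ is an ideal of $A$, the ideal property shows that the ideal of
$B$ generated by $\phi_t(L)$ is independent of $t$. Let $U\subseteq X=\Prim D$ be open, and take for $L$ the ideal of $A$
generated by $D(U)$. Cutting down by $q$, we find that the ideal of $C$ generated by $\psi_t(D(U))$ is independent of $t$.
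Call it $C(U)$. For this action of $X$ on $C$, every $\psi_t$ is $X$-full, and $(\psi_t)$ is an $X$-equivariant nuclear
homotopy. Thus $\psi_0$ and $\psi_1$ have the same class in $KK_{\mathrm{nuc}}(X;D,C)$. By \ref{Gabe} they are
approximately unitarily equivalent in $C$. Adding $1-q$ to the implementing unitaries gives unitaries in $\tilde B$.
\end{proof}

\begin{Cor}
Every Kirchberg algebra has the HLP. So does $D\otimes\cO_\infty$ for every separable nuclear C*-algebra $D$ of real rank
zero.
\end{Cor}

\begin{proof}
Kirchberg algebras are $\cO_\infty$-stable and have real rank zero \cite{Ror}, so the first statement follows from the
second. Every ideal of $D\otimes\cO_\infty$ has the form $L\otimes\cO_\infty$ for an ideal $L$ of $D$, and $L$ has an
approximate unit of projections. Apply \ref{OinfRigid}.
\end{proof}

\section{The Extended Homotopy Lifting Theorem}

The two sources of the HLP, openness and rigidity, can be combined. Given homomorphisms $F\to A$ and $F\to C$, not
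necessarily unital or injective, write $A*_FC$ for their pushout. A homomorphism from $A*_FC$ is the same as a pair of
homomorphisms from $A$ and $C$ which agree on $F$.

\begin{Thm} {\sc [Extended Homotopy Lifting Theorem]}\label{Main}
Let $A$ be the inductive limit of a sequence $A_0\to A_1\to\cdots$ with $A_{n+1}=A_n*_{F_n}C_n$, where each $F_n$ is
finite-dimensional (possibly zero). Suppose that each of $A_0,C_0,C_1,\dots$ is separable, and is semiprojective,
$\ell$-open, or homotopy rigid. Then $A$ has the HLP. The same is true whenever $A_0$ and all the $C_n$ have the HLP.
\end{Thm}

\begin{proof}
By \ref{HLT}, \cite[3.4]{OT} and \ref{RigidLift}, it is enough to prove the last statement. Let $B$, $I$, $(\phi_t)$,
$\bar\phi_0$ be as in \ref{HLT}. We construct compatible paths $\alpha^{(n)}_t:A_n\to B$, each lifting the restriction of
$(\phi_t)$ and beginning at the restriction of $\bar\phi_0$. (Restriction means composition with the canonical map into
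$A$.) The path $(\alpha^{(0)}_t)$ exists by hypothesis.

Suppose $(\alpha^{(n)}_t)$ has been chosen. Lift the restriction of $(\phi_t)$ to $C_n$ to a path $(\beta_t)$ beginning at
the restriction of $\bar\phi_0$. On $F_n$, the paths $(\alpha^{(n)}_t)$ and $(\beta_t)$ agree modulo $I$ and have the same
initial point. By \ref{FinDim} there is a path of unitaries $u_t\in1+I$ with $u_0=1$ such that $\Ad u_t\circ\beta_t$
agrees with $\alpha^{(n)}_t$ on $F_n$. This conjugation changes neither $\beta_0$ nor $\pi\circ\beta_t$. So the pair
$(\alpha^{(n)}_t,\Ad u_t\circ\beta_t)$ defines the required $\alpha^{(n+1)}_t$. It is continuous in $t$ on generators, and
hence on $A_{n+1}$.

The $\alpha^{(n)}_t$ induce homomorphisms $\bar\phi_t:A\to B$. They lift the $\phi_t$, and are continuous in $t$ on a dense
subalgebra, hence on $A$.
\end{proof}

\begin{Prop}\label{Unitization}
A separable C*-algebra $A$ has the HLP if and only if $\tilde A$ does.
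\end{Prop}

\begin{proof}
A lifting problem for $A$ in $B$ extends to one for $\tilde A$ in $\tilde B$, and a solution of the latter restricts to a
solution of the former. Conversely, consider a lifting problem for $\tilde A$, and put $p=\bar\phi_0(1)$. By \ref{FinDim}
there is a path of unitaries beginning at $1$ which carries $\pi(p)$ to $\phi_t(1)$. This path lifts, so after conjugating
we may assume that $\phi_t(1)=\pi(p)$ for all $t$. Now solve the problem for $A$ in $pBp$, and send $1$ to $p$.
\end{proof}

\section{The Commutative Case}

How far is \ref{Main} from being optimal? For commutative algebras we can give a complete answer. By \ref{Unitization} it
is enough to consider $C(X)$ with $X$ compact; the answer for $C_0(Y)$ is read off from the one-point compactification of
$Y$. Recall that, by a theorem of S{\o}rensen and Thiel \cite{ST}, $C(X)$ is semiprojective if and only if $X$ is an ANR
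of dimension at most one.

\begin{Thm}\label{Comm}
For a compact metrizable space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C(X)$ has the HLP.
\item[(ii)] Every component of $X$ with more than one point is open in $X$ and is a one-dimensional ANR.
\item[(iii)] $C(X)$ is an inductive limit as in \ref{Main}, with $A_0$ an AF algebra and each $C_n$ semiprojective.
\end{enumerate}
\end{Thm}

The main point is (i)$\Rightarrow$(ii). The idea is that a lifting problem near a point $x$ which has no solution may
acquire one when a second summand, sitting at $x$, is added. The HLP lets us move the second summand away from $x$, after
which it splits off. The first lemma carries out the move, and the second provides a path along which to move, even when
$X$ contains no arcs.

\begin{Lem}\label{Transport}
Suppose $A$ has the HLP, and let $q:D\to D'$ be a homomorphism of C*-algebras. Let $(\rho_t)$ be a path of homomorphisms
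from $A$ to $D$ with $q\circ\rho_t$ independent of $t$, and let $\sigma_k:A\to D$ be homomorphisms converging to $\rho_0$.
Then there are homomorphisms $\tau_k:A\to D$ converging to $\rho_1$ with $q\circ\tau_k=q\circ\sigma_k$ for all $k$.
\end{Lem}

\begin{proof}
We may assume that $q$ is onto. Let $B$ be the algebra of convergent sequences in $D$, and $I=c_0(\ker q)$. The map
$(d_k)\mapsto((q(d_k)),\lim d_k)$ identifies $B/I$ with the algebra of pairs $((d'_k),d)$, where $d\in D$ and $(d_k')$ is
a sequence in $D'$ converging to $q(d)$. So $\phi_t=((q\circ\sigma_k),\rho_t)$ is a path of homomorphisms into $B/I$, and
$(\sigma_k)$ lifts $\phi_0$. Any lift of $\phi_1$ is a sequence $(\tau_k)$ as required.
\end{proof}

\begin{Lem}\label{Path}
If $x$ and $y$ lie in the same component $K$ of a compact metrizable space $X$, there is a path of unital homomorphisms
$\mu_t:C(X)\to\cO_2$ with $\mu_0(f)=f(x)1$ and $\mu_1(f)=f(y)1$.
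\end{Lem}

\begin{proof}
In the space of subcontinua of $K$, with the Hausdorff metric, every point can be joined to $K$ by a path
\cite[14.6]{IN}. So there is a path $(K_t)$ of subcontinua with $K_0=\{x\}$ and $K_1=\{y\}$. The set
$\Omega=\{(t,z):z\in K_t\}$ is compact, and $t\mapsto\max_{z\in K_t}|g(t,z)|$ is continuous for each $g\in C(\Omega)$.
Thus $C(\Omega)$ is a continuous field over $[0,1]$ with fibers $C(K_t)$.

Blanchard \cite[3.2]{Blan} proved that every separable unital continuous field of nuclear C*-algebras over a compact
metrizable space $Y$ has a unital $C(Y)$-linear embedding into $C(Y,\cO_2)$. Compose such an embedding of $C(\Omega)$
with the map $C(X)\to C(\Omega)$ induced by the second coordinate. The resulting $\mu_t$ factors through restriction to
$K_t$, which gives the stated values of $\mu_0$ and $\mu_1$.
\end{proof}

\begin{proof}[Proof of \ref{Comm}]
(iii)$\Rightarrow$(i) follows from \ref{Main}.

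\smallskip
(ii)$\Rightarrow$(iii). The components with more than one point are disjoint open sets, so they form a finite or infinite
sequence $K_0,K_1,\dots$. Let $A_n$ consist of the functions in $C(X)$ which are constant on each component other than
$K_0,\dots,K_{n-1}$. The space of components of $X$ is compact, metrizable and totally disconnected, so $A_0$ is AF. If
$e$ is the characteristic function of $K_n$, then
$$A_n=(1-e)A_n\oplus\C e,\qquad A_{n+1}=(1-e)A_n\oplus C(K_n).$$
Hence $A_{n+1}=A_n*_{\C e}C(K_n)$, and $C(K_n)$ is semiprojective by \cite{ST}. The union of the $A_n$ is dense in $C(X)$
by the Stone--Weierstrass theorem. (If the sequence of components is finite, continue with $F_n=C_n=0$.)

\smallskip
(i)$\Rightarrow$(ii). Let $K$ be a component with more than one point. We begin with an observation. Let $x\neq y$ be
points of $X$, with disjoint closed neighborhoods $N$ and $N'$. Let $p$ be a projection in a unital C*-algebra $D$, and
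suppose that homomorphisms $\tau_k:C(X)\to D$ converge to $f\mapsto f(x)p+f(y)(1-p)$. Then
\begin{equation}\tag{$*$}
\text{for large $k$, $\tau_k$ is unital and factors through $C(N\cup N')$, and }\tau_k(\chi_N)\to p .
\end{equation}
Indeed, choose $g\in C(X)$ with $g(x)=g(y)=0$ and $g=1$ outside $N\cup N'$. For large $k$ we have $\tau_k(1)=1$ and
$\|\tau_k(g)\|<1$, which gives the factorization. For the last assertion, extend $\chi_N\in C(N\cup N')$ to a continuous
function on $X$.

\smallskip
{\em Step 1: $K$ is open and locally connected.} Fix distinct $x,y\in K$, and disjoint closed neighborhoods $N$ of $x$
and $N'$ of $y$. We claim that the component of $x$ in $N$ is a neighborhood of $x$ in $X$. If not, there are points
$x_k\in N$ outside this component with $x_k\to x$. Since $N$ is compact, there are relatively clopen sets
$N_k\subseteq N$ with $x_k\in N_k$ and $x\notin N_k$. Put
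$$D=\{G\in C([0,1],M_2(\cO_2)):G(0)\text{ and }G(1)\text{ are diagonal}\},$$
and define $q:D\to\cO_2\oplus\cO_2$ by $q(G)=(G(0)_{11},G(1)_{11})$. Let $R_s$ be the scalar matrix of rotation through
$s$ times a right angle. With $(\mu_t)$ from \ref{Path}, define
$$\rho_t(f)(s)=\diag(f(x)1,\mu_t(f)),\qquad \sigma_k(f)(s)=R_s\diag(f(x_k)1,f(x)1)R_s^* .$$
Then $q\circ\rho_t$ is constant, and $\sigma_k\to\rho_0$ because $\rho_0(f)=f(x)1$. By \ref{Transport} there are
$\tau_k\to\rho_1$ with $q(\tau_k(f))=(f(x_k)1,f(x)1)$. Apply $(*)$ with $p=\diag(1,0)$. For large $k$, the element
$P=\tau_k(\chi_{N_k})$ is a well-defined projection in $D$, with $P(0)_{11}=1$ and $P(1)_{11}=0$. The $(2,2)$ entry of
$\tau_k(\chi_N)(1)$ is a projection, and it tends to $0$, so it vanishes for large $k$. Since $\chi_{N_k}\le\chi_N$, we
get $P(1)=0$. A path of projections cannot join a nonzero projection to $0$, and the claim follows.

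Thus every point of $K$ has arbitrarily small connected neighborhoods in $X$. It follows that $K$ is open, and that it is
a locally connected continuum. In particular, $K$ is path connected.

\smallskip
{\em Step 2: $K$ does not contain simple closed curves of arbitrarily small diameter.} Otherwise, by compactness, there
are embeddings $\gamma_k:\T\to K$ converging uniformly to a constant $x\in K$. Choose a path $(y_t)$ in $K$ from $x$ to a
point $y\ne x$, and choose $N$, $N'$ as above. Let $W$ be the bilateral shift on $\ell^2(\Z)$, and $p$ the projection
onto $\ell^2(\Z_{\ge0})$. Let $D$ be the C*-algebra generated by $W$, $p$ and the compact operators. Modulo the compact
operators, $p$ is central in $D$. So the map $q$ sending $T$ to the class of $pTp$ in the Calkin algebra is a
homomorphism. Define
$$\rho_t(f)=f(x)p+f(y_t)(1-p),\qquad\sigma_k(f)=(f\circ\gamma_k)(W).$$
Again $q\circ\rho_t$ is constant and $\sigma_k\to\rho_0$. Take $\tau_k$ from \ref{Transport}. By $(*)$ we can fix $k$ such
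that $p'=\tau_k(\chi_N)$ is a projection with $\|p'-p\|<1$. Commuting projections at distance less than $1$ are equal, so
$p'-p$ is compact.

By the Tietze theorem there is an $f\in C(X)$ with $f(\gamma_k(z))=z$ for all $z\in\T$. The operator
$T=\tau_k(f)p'+(1-p')$ is normal, since $\tau_k$ has commutative range. On the other hand
$q(\tau_k(f))=q(\sigma_k(f))=q(W)$, so $T$ is a compact perturbation of $pWp+(1-p)$. It is therefore Fredholm of index
$-1$, which is impossible for a normal operator.

\smallskip
{\em Step 3.} Every point of a locally connected continuum has arbitrarily small neighborhoods which are locally connected
continua \cite[Chapter VIII]{Nad}. By Step 2, sufficiently small such neighborhoods in $K$ contain no simple closed curve;
that is, they are dendrites. Dendrites are one-dimensional absolute retracts \cite[V.13]{Bor}. Being an ANR and having
dimension at most one are local properties of compact metrizable spaces, so $K$ is a one-dimensional ANR.
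\end{proof}

\begin{Cor}
If $X$ is compact, metrizable and connected, then $C(X)$ has the HLP if and only if it is semiprojective.
\end{Cor}

For example, $C(X)$ fails the HLP when $X$ is the Hawaiian earring, a solenoid, or the pseudo-arc. In the last case $X$
has no nonconstant paths, so homotopy lifting holds trivially for unital homomorphisms into commutative algebras. The HLP
holds when $X$ is the one-point compactification of a disjoint sequence of circles. It holds for $[0,1]$ and for the
Cantor set, but not for their product, so it does not pass to tensor products.

\section{Homotopy Lifting and $\ell$-Open C*-Algebras}

If $A$ is $\ell$-open, there are a finite set $\cF\subseteq A$ and a $\delta>0$ such that any two homomorphisms from $A$
to any C*-algebra which agree within $\delta$ on $\cF$ are homotopic \cite[3.2]{OT}. For semiprojective $A$ this is
\cite[4.3]{Bla16}. We first use it to confirm that our Kirchberg algebras go beyond the $\ell$-open case.

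\begin{Prop}\label{KirchOpen}
A UCT Kirchberg algebra is $\ell$-open if and only if its K-theory is finitely generated, and hence if and only if it is
semiprojective.
\end{Prop}

\begin{proof}
Finite generation is equivalent to semiprojectivity by \cite{End}, and semiprojective algebras are $\ell$-open. Suppose
that $A$ is $\ell$-open and $K_*(A)$ is not finitely generated, and take $\cF$ and $\delta$ as above. By
\cite[8.4.13]{Ror}, and since a nonunital Kirchberg algebra is the stabilization of a unital one, there is a UCT Kirchberg
subalgebra $A_0\subseteq A$ with finitely generated K-theory which contains $\cF$ to within $\delta/3$. Embed the nonzero
cokernel of $K_*(A_0)\to K_*(A)$ in a countable divisible graded group, and realize that group as $K_*(B)$ for a stable
Kirchberg algebra $B$.

By the UCT and the Kirchberg--Phillips existence theorem \cite[Theorem A]{Gab}, there are injective homomorphisms
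$\phi,\psi:A\to B$ inducing on K-theory the zero map and the map onto the cokernel, respectively. Since $K_*(B)$ is
divisible, their restrictions to $A_0$ have the same $KK$-class. These restrictions are therefore approximately unitarily
equivalent \cite[Theorem B]{Gab}. After a conjugation, $\phi$ and $\psi$ agree within $\delta$ on $\cF$. They are then
homotopic, although they differ on K-theory.
\end{proof}

The general conjecture that $\ell$-open algebras are semiprojective meets an obstacle, which comes from homotopy lifting
itself.

\begin{Lem}\label{Quot}
Let $C$ be semiprojective, and $P_1,P_2,\dots$ projections in matrix algebras over $C$. Let $L_m$ be the ideal generated
by the entries of $P_1,\dots,P_m$, and $L=[\cup L_m]^-$. Then $C/L$ is $\ell$-open. If $C/L$ is semiprojective, then
$L=L_m$ for some $m$.
\end{Lem}

\begin{proof}
A projection homotopic to $0$ is $0$. So a homomorphism from $C$ which is homotopic to one vanishing on $L$ itself
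vanishes on $L$.

Suppose $\phi:C/L\to B/I$ lifts to $\bar\phi$, and $\psi$ is sufficiently close to $\phi$. Regarded as homomorphisms from
$C$, they are homotopic. By \ref{HLT}, $\psi$ lifts to a homomorphism from $C$ to $B$ which is homotopic to $\bar\phi$.
This lift vanishes on $L$, so $C/L$ is $\ell$-open.

If $C/L$ is semiprojective, its identity map lifts to some $C/L_m$. This gives a homomorphism $C\to C/L_m$ which vanishes
on $L$ and agrees with the quotient map modulo $L/L_m$. After increasing $m$, these two homomorphisms are as close as we
wish on a given finite set, and hence are homotopic. So the quotient map $C\to C/L_m$ vanishes on $L$.
\end{proof}

Blackadar asked in \cite{Bla85} whether every separable C*-algebra is an inductive limit of a sequence of semiprojective
C*-algebras; see also \cite{Thi}.

\begin{Thm}\label{Dichotomy}
Either there is a separable $\ell$-open C*-algebra which is not semiprojective, or $C^*(SL_3(\Z))$ is not an inductive
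limit of a sequence of semiprojective C*-algebras.
\end{Thm}

\begin{proof}
Fix a finite presentation of $\Gamma=SL_3(\Z)$, with generating set $S$. For a tuple of unitaries $v=(v_s)_{s\in S}$ put
$\Delta(v)=\sum_s(2-v_s-v_s^*)$. By property (T) \cite{BHV}, there is a $\kappa>0$ such that in every unitary
representation of $\Gamma$ the spectrum of $\Delta$ lies in $\{0\}\cup[2\kappa,\infty)$, and contains $0$ exactly when
there is a nonzero invariant vector. There is then an $\eta>0$ such that $\kappa$ is not in the spectrum of $\Delta(v)$
whenever $v$ satisfies the relations of $\Gamma$ within $\eta$. Otherwise a sequence of counterexamples, in algebras
$B_n$, would give a representation of $\Gamma$ in $\prod B_n/\bigoplus B_n$ with $\kappa$ in the spectrum of $\Delta$.

Suppose that $C^*(\Gamma)$ is an inductive limit of semiprojective algebras. Take a sufficiently late term $C$, with
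canonical map $\lambda:C\to C^*(\Gamma)$. There are a projection $e\in C$ with $\lambda(e)=1$, and unitaries $v_s\in eCe$
satisfying the relations within $\eta$, with $\sum_s\|\lambda(v_s)-s\|<\kappa/4$.

Since $\Gamma$ is infinite and residually finite, it has pairwise inequivalent irreducible representations
$\omega_1,\omega_2,\dots$ of finite dimensions $d_j$. The tuple $(\bar\omega_j(s)\otimes v_s)_s$ again satisfies the
relations within $\eta$. So the spectral projection $P_j$ of $\Delta((\bar\omega_j(s)\otimes v_s)_s)$ for $[0,\kappa)$
belongs to $M_{d_j}(C)$. Its image under $\mathrm{id}\otimes(\omega_i\circ\lambda)$ is the corresponding spectral
projection of an operator within $\kappa/2$ of $\Delta(\bar\omega_j\otimes\omega_i)$. By Schur's lemma and the choice of
$\kappa$, this image is nonzero exactly when $i=j$. In the notation of \ref{Quot}, $\omega_{m+1}\circ\lambda$ therefore
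vanishes on $L_m$ but not on $L$. Thus $C/L$ is $\ell$-open and not semiprojective.
\end{proof}

The methods of this paper leave open the HLP for many stably finite simple algebras. Do the irrational rotation algebras
have it? Does the Jiang--Su algebra?

\end{document}
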